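\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Dim}{\operatorname{Dim}_{\zeta}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\ax}{\mathsf{axis}}
\newcommand{\br}{\mathsf{branch}}
\newcommand{\pad}{\mathsf{pad}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\down}{\operatorname{down}}

\title{\bf Approximate Self-Assembly of the\\ Sierpinski Triangle by Coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete Sierpinski triangle does not strictly self-assemble in Winfree's
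Tile Assembly Model. Lutz and Shutters determined how near one can come: a set
that strictly self-assembles must differ from the triangle on a set of fractal
dimension at least $\log_2 3$, and some superset of the triangle attains this
bound. We give short, self-contained proofs of both theorems. The lower bound
comes from pumping one straight line of tiles. The superset is the triangle
itself, drawn with square pixels whose side grows logarithmically with the
distance from the origin. Each pixel subtracts one from a binary number, passing
the difference straight ahead and the borrow bits to the side. The construction
needs no communication across the holes of the fractal and no blocking, and one
induction shows that it is directed.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a structure is built by components that sense
nothing beyond their immediate neighbors. The usual mathematical setting is
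Winfree's Tile Assembly Model (TAM) \cite{W98,RW00}, where square tiles,
standing for DNA complexes, join a growing crystal one at a time whenever their
glues bind strongly enough. Tiles can simulate any Turing machine, but they need
room to do so. Fractals, being both sparse and aperiodic, test how little room
is enough.

The standard example is the discrete Sierpinski triangle $\bS$. Winfree
\cite{W98} obtained it as a pattern on a fully tiled quadrant. Lathrop, Lutz,
and Summers \cite{LLS09} showed that it does not \emph{strictly} self-assemble,
that is, no tile system occupies the points of $\bS$ and no others. They also
assembled a fibered variant, generalized by Patitz and Summers \cite{PS10}, which
resembles $\bS$ but does not contain it. Some other self-similar fractals are now
known to strictly self-assemble, by work of Becker, Hader, and Patitz
\cite{BHP25}.

Lutz and Shutters \cite{LS12} measured the error that is unavoidable for $\bS$.
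Their first main theorem states that if $X$ strictly self-assembles, then the
symmetric difference $X\sd\bS$ has fractal dimension at least that of $\bS$.
Their second states that there is a set $X$ for which
\begin{itemize}
\item[(1)] $\bS\subseteq X$,
\item[(2)] $X\sd\bS$ and $\bS$ have equal fractal dimension, and
\item[(3)] $X$ strictly self-assembles.
\end{itemize}
Most of the work is in the second theorem. Their set, the laced Sierpinski
triangle, has three interacting families of fibers. Counters run beside the bars
of $\bS$ and send test fibers across its holes, and cap fibers must arrive in
time to block the tests. Verifying this calls for an extension of the local
determinism method of Soloveichik and Winfree \cite{SW07}, together with an
argument about timing in all assembly sequences. Kautz and Shutters \cite{KS13}
later approximated a family of generalized Sierpinski carpets without distortion,
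also by placing measuring structures in the holes.

We reprove both theorems, and our construction measures no holes. It rests on two
facts. First, if $t$ is a power of two, then $\bS$ magnified by the factor $t$
\emph{contains} $\bS$. Second, $\bS$ is a tree generated by a rule on one integer
$d$: go straight with $d-1$, and turn with the number formed by the borrow bits
of that subtraction. A $t\times t$ block of tiles can apply this rule to a
$t$-bit number. When the bits run out we double $t$, simply by reading the sides
of two stacked blocks as one number. Then $t$ is logarithmic in the distance from
the origin, so the dimension is unchanged.

Several ingredients are borrowed. Growing a magnified shape from blocks that pass
data along a spanning tree is due to Soloveichik and Winfree \cite{SW07}, and
building a square along its diagonal goes back to Rothemund and Winfree
\cite{RW00}. The use of counters and the ruler function to control the bars of
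$\bS$ comes from \cite{LLS09}. Our lower bound combines the pumping idea of
\cite{A02,LLS09} with the counting argument of \cite{LS12}, and bypasses the
latter paper's tile complexity lemmas. What we add is the aligned, slowly growing
magnification and the block that realizes it. No result of these papers is
assumed.

\section{Preliminaries}

\subsection{Notation and Terminology}

Intervals are intervals of integers, and logarithms have base $2$. A subset of
$\Z^2$ is viewed as a graph whose edges join sites at distance $1$. A star
denotes reflection in the main diagonal, so $(x,y)^*=(y,x)$. For $p\in\N^2$, the
\emph{cell} of side $t$ at $p$ is
\[
  Q_t(p)=tp+[0,t)^2 .
\]
We write $\lambda(u)$ for the largest power of two dividing $u$, with
$\lambda(0)=\infty$.

\subsection{The Tile Assembly Model}

A \emph{tile type} has a \emph{glue} on each of its four sides, and each glue has
a \emph{strength} in $\N$. Glues that we leave unspecified have strength $0$. Two
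abutting sides \emph{match} if they carry the same glue, and they then bind with
its strength. A \emph{tile assembly system} (TAS) $(T,\sigma,\tau)$ consists of a
finite set $T$ of tile types, a \emph{seed} tile $\sigma$ at the origin, and a
\emph{temperature} $\tau\ge1$.\footnote{At temperature $0$ only $\Z^2$ strictly
self-assembles, and the results of Section~\ref{sec:limits} are trivial.}

An \emph{assembly} $\alpha$ is a partial map from $\Z^2$ to $T$, and
$\beta\sqsubseteq\alpha$ means that $\alpha$ extends $\beta$. A tile can
\emph{attach} at a vacant site if it binds to its neighbors with total strength
at least $\tau$. An \emph{assembly sequence} is a finite or infinite sequence of
attachments starting from the seed, and its result is \emph{producible}. A
producible assembly is \emph{terminal} if no tile can attach to it. Every finite
producible assembly grows into a terminal one: keep filling an available site
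nearest the origin. The TAS is \emph{directed} if it has only one terminal
assembly. A set $X$ \emph{strictly self-assembles} if, for some TAS, every
terminal assembly has domain $X$.

\subsection{Zeta-Dimension}

As in \cite{LS12}, fractal dimension means \emph{zeta-dimension} \cite{ZD05},
\[
  \Dim(A)=\limsup_{n\to\infty}\frac{\log|A\cap(-2^n,2^n)^2|}{n}.
\]
Using Euclidean balls of arbitrary radius in place of these squares gives the
same value.

\subsection{The Sierpinski Triangle}

The \emph{discrete Sierpinski triangle} $\bS$ is the set of $(x,y)\in\N^2$ such
that the binary expansions of $x$ and $y$ have no $1$ in a common position. Put
\[
  \bS_n=\bS\cap[0,2^n)^2,\qquad A_n=(2^n,0)+\bS_n .
\]
Then $\bS_0=\{(0,0)\}$ and $\bS_{n+1}=\bS_n\cup A_n\cup A_n^*$, which is the
usual recursive definition. Hence $|\bS_n|=3^n$ and $\Dim(\bS)=\log 3$. Treating
high and low bits separately gives the following.

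\begin{observation}\label{obs:cell}
Let $t=2^a$. Then $\bS\cap Q_t(p)$ is $tp+\bS_a$ if $p\in\bS$, and is empty
otherwise.
\end{observation}

A point $p=(u,v)\in\bS$ other than the origin has $\lambda(u)\ne\lambda(v)$. Call
it \emph{horizontal} if $\lambda(u)<\lambda(v)$ and \emph{vertical} otherwise. If
$p$ is off the axes, define its \emph{count} by
\[
  d(p)=\lambda(v)-(u\bmod\lambda(v))
\]
when $p$ is horizontal, and by $d(p)=d(p^*)$ when $p$ is vertical. Counts are
positive.

\begin{lemma}\label{lem:tree}
Let $p=(u,v)\in\bS$ be horizontal. The following statements hold, as do their
reflections for vertical points.
\begin{itemize}
\item[(1)] The west neighbor of $p$ is in $\bS$, and the south neighbor is not.
\item[(2)] The north neighbor is in $\bS$ exactly when $u$ is even. It is then
  vertical, with count $\lambda(u)-1$.
\item[(3)] If $v>0$ and $d=d(p)$, then $\lambda(d)=\lambda(u)$, and the east
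  neighbor is in $\bS$ exactly when $d>1$. It is then horizontal, with count
  $d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Subtracting $1$ from $u$ changes only bits of weight at most $\lambda(u)$,
where $v$ has zeros. If $v>0$, then $v-1$ and $u$ both have a $1$ of weight
$\lambda(u)$.

(2) Since $v$ is even, adding $1$ to it only sets its lowest bit. If $u$ is even,
then $(v+1)\bmod\lambda(u)=1$.

(3) The first claim follows from $d\equiv-u\pmod{\lambda(v)}$ and
$\lambda(u)<\lambda(v)$. If $d>1$, adding $1$ to $u$ changes only bits of weight
below $\lambda(v)$ and increases $u\bmod\lambda(v)$ by one. If $d=1$, the carry
sets the bit of weight $\lambda(v)$, which is also set in $v$.
\end{proof}

By (1), $\bS$ is a tree rooted at the origin, and the parent of a point is its
unique west or south neighbor in $\bS$. By (2) and (3), a point off the axes with
count $d$ has
\begin{equation}\label{eq:rule}
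  \text{a straight child of count } d-1
  \quad\text{and}\quad
  \text{a turning child of count } \lambda(d)-1,
\end{equation}
where count $0$ means that the child is absent.

The sets $A_k$ and $A_k^*$ partition $\bS\setminus\{(0,0)\}$. Each is a translate
of the subtree $\bS_k$ with its root on an axis, so a point off the axes lies in
the same one as its parent. This gives the next observation.

\begin{observation}\label{obs:branches}
The set $A_k$ consists of the points $(u,0)$ with $2^k\le u<2^{k+1}$, their north
children, and all descendants of those children.
\end{observation}

\section{Limitations on Approximating the Sierpinski Triangle}\label{sec:limits}

This section proves the first main theorem of \cite{LS12}. We need only the fact
that a line of tiles which can be entered from just one end cannot both be long
and stop.

\begin{lemma}\label{lem:pump}
Let $X$ strictly self-assemble in $(T,\sigma,\tau)$, and let $p_j=p_0+je$ for a
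unit vector $e$. Suppose that $p_1,\dots,p_\ell\in X\setminus\{(0,0)\}$, that
$p_{\ell+1}\notin X$, and that for $1\le j\le\ell$ every simple path in $X$ from
the origin to $p_j$ arrives from $p_{j-1}$. Then $\ell\le|T|$.
\end{lemma}

\begin{proof}
Fix an assembly sequence with a terminal result, and let $\theta_j$ be the type
it places at $p_j$. Every assembly in the sequence is connected and contains the
origin. So when $p_j$ is filled, its only occupied neighbor is $p_{j-1}$. Thus
$p_1,\dots,p_\ell$ are filled in this order, and $\theta_j$ binds to
$\theta_{j-1}$ with strength at least $\tau$.

Suppose that $\theta_i=\theta_j$ with $1\le i<j\le\ell$. Stop the sequence just
after $p_i$ is filled. The sites $p_{i+1},\dots,p_{\ell+1}$ are vacant, and we can
fill them by repeating $\theta_{i+1},\dots,\theta_j$ periodically. The result
grows into a terminal assembly that occupies $p_{\ell+1}\notin X$, a
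contradiction. So $\theta_1,\dots,\theta_\ell$ are distinct.
\end{proof}

\begin{theorem}[Lutz and Shutters \cite{LS12}]\label{thm:lower}
If $X\subseteq\Z^2$ strictly self-assembles, then $\Dim(X\sd\bS)\ge\Dim(\bS)$.
\end{theorem}

\begin{proof}
Let $X$ strictly self-assemble in $(T,\sigma,\tau)$, and fix $h=2^k>|T|+1$. We
claim that $X\sd\bS$ meets $Q_{2h}(p)$ for every $p\in\bS$.

If not, then $X\cap Q_{2h}(p)=w+\bS_{k+1}$, where $w=2hp$. Put $p_j=w+(h,j)$.
Then $p_0,\dots,p_{h-1}\in X$ and $p_h\notin X$. For $1\le j<h$, let $D_j$ consist
of $(h,j)$ and its descendants in the tree $\bS_{k+1}$. Every $(x,y)\in D_j$ has
$x,y\ge1$, and $x+y<2h$ because this addition has no carries. Hence all its
neighbors lie in $[0,2h)^2$. It follows that $p_{j-1}p_j$ is the only edge of $X$
leaving $w+D_j$, a set that does not contain the origin. Lemma~\ref{lem:pump} now
gives $h-1\le|T|$, contrary to the choice of $h$.

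For $n>k$, the square $[0,2^n)^2$ contains $3^{n-k-1}$ of these disjoint cells.
Therefore $\Dim(X\sd\bS)\ge\log3$.
\end{proof}

The same lemma yields the companion result on subsets, which is not used later.

\begin{theorem}[Lutz and Shutters \cite{LS12}]
If $X\subseteq\bS$ strictly self-assembles, then $\Dim(X)\in\{0,1\}$.
\end{theorem}

\begin{proof}
The set $X$ is a subtree of $\bS$ containing the origin. Let $p\in X$ be off the
axes. By symmetry, assume that the path to $p$ leaves the axes at $(u,0)$. It
goes north to some $(u,j)$, and then ends or turns east. The run of points of $X$
going north from $(u,0)$ is finite, so $j\le|T|$ by Lemma~\ref{lem:pump}. If the
path turns, it enters a point of count $\lambda(j)-1<|T|$, and by \eqref{eq:rule}
the count drops at each further step. Thus $X$ lies within distance $2|T|$ of the
axes, and $\Dim(X)\le1$. A connected set has dimension $0$ if it is finite, and
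at least $1$ otherwise.
\end{proof}

\section{Controlled Determinism}\label{sec:control}

In our construction, every site is told by exactly one neighbor that it is to be
filled. Here we record why this makes a system directed. The argument is an easy
relative of local determinism \cite{SW07}, and fixed input and output sides are a
common convention; compare the standard systems of \cite{BHP25}.

Call a TAS of temperature $2$ \emph{controlled} if its tile sides of positive
strength are divided into \emph{inputs} and \emph{outputs}, and certain glues are
designated \emph{control glues}, so that the following hold.
\begin{itemize}
\item[(1)] An output never matches an output.
\item[(2)] The seed type has no inputs. The inputs of every other type have total
  strength $2$, and exactly one of them carries a control glue.
\item[(3)] Types with the same control input on the same side have the same input
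  sides, and a type is determined by its input sides and their glues.
\end{itemize}
An output \emph{points at} the site that it faces.

\begin{lemma}\label{lem:control}
Let $\alpha$ be a producible assembly of a controlled TAS. Suppose that at most
one control output of $\alpha$ points at each site, and that none points outside
$\dom\alpha$. Then $\alpha$ is the unique terminal assembly.
\end{lemma}

\begin{proof}
In any assembly sequence, each tile attaches by matching all of its inputs to
outputs. Indeed, if this has held so far, then only outputs face vacant sites, so
(1) and (2) force it for the next tile.

We show by induction that every assembly $\beta$ in an assembly sequence
satisfies $\beta\sqsubseteq\alpha$. Suppose that $\beta\sqsubseteq\alpha$ and that
$\theta$ attaches to $\beta$ at $p$. Its control input matches a control output of
$\alpha$, so $p\in\dom\alpha$. Only one such output points at $p$, so $\theta$ and
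$\alpha(p)$ have the same control input, and hence the same input sides. On these
sides both match the neighbors of $p$ in $\alpha$. By (3), $\theta=\alpha(p)$.

A tile that could attach to $\alpha$ could already attach at a finite stage of a
sequence producing $\alpha$, so $\alpha$ is terminal. Any other producible $\beta$
is a proper part of $\alpha$, and the first tile of that sequence missing from
$\beta$ can attach to $\beta$.
\end{proof}

\section{Coarsening the Sierpinski Triangle in Place}\label{sec:coarse}

We now prove the second main theorem of \cite{LS12}. We define a superset $\bC$ of
$\bS$, bound its dimension, and then assemble it.

For $n\ge2$, let $t=t_n$ be the least power of two with $t2^t>2^n$, and define
$k=k_n$ by $2^n=t2^k$. Then $t\ge2$ and $k<t$, and the minimality of $t$ gives
$k\ge t/2-1$. It follows that
\begin{equation}\label{eq:tk}
  1\le k<t\le 2n .
\end{equation}
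We have $(t_2,k_2)=(2,1)$, and
\begin{equation}\label{eq:next}
  (t_{n+1},k_{n+1})=
  \begin{cases}
    (t,\,k+1) & \text{if } k+1<t,\\
    (2t,\,t-1) & \text{if } k+1=t.
  \end{cases}
\end{equation}
Let $P_k=\{(u,1): 2^k<u<2^{k+1},\ u\text{ odd}\}$. This set is disjoint from
$\bS$, and its cells will serve as padding along the axis. The \emph{coarsened
Sierpinski triangle} is
\[
  \bC=[0,4)^2\cup\bigcup_{n\ge2}(C_n\cup C_n^*),
  \qquad\text{where}\qquad
  C_n=\bigcup_{p\in A_{k_n}\cup P_{k_n}}Q_{t_n}(p).
\]
Since $C_n\subseteq[2^n,2^{n+1})\times[0,2^n)$, the sets $[0,4)^2$, $C_n$, and
$C_n^*$ are pairwise disjoint. Observation~\ref{obs:cell} gives
$A_n\subseteq C_n$, so we have the following.

\begin{observation}\label{obs:contains}
$\bS\subseteq\bC$.
\end{observation}

\begin{lemma}\label{lem:dim}
$\Dim(\bC)\le\Dim(\bS)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tk}, $|C_n|\le(3^k+2^k)t^2\le 8n^23^n$. Hence
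$|\bC\cap[0,2^n)^2|=O(n^23^n)$.
\end{proof}

We fill each cell with a \emph{block} of tiles that reads a count on one side and
applies rule \eqref{eq:rule}. The diagonal of the block subtracts $1$ from the
count. The bits of the difference travel to the opposite side, and the borrow
bits, which spell $\lambda(d)-1$, travel to the perpendicular side. We now define
a TAS $\calT_{\bC}$ of temperature $2$ that does this.

\paragraph{Glues.}
The \emph{letters} $0,1,\bar0,\bar1,\underline0,\underline1$ are glues of strength
$1$. A bar marks the end of a number, and an underline marks the bottom row of a
block. The \emph{$t$-letter word} of $d\in[0,2^t)$ lists the $t$ bits of $d$,
least significant first, with the last one barred.

There are three \emph{modes}: $\ax$, $\br$, and $\pad$. A \emph{state} is a triple
$q=(m,b,z)$ consisting of a mode $m$, a borrow bit $b$, and a bit $z$ recording
whether the difference has had a $1$ so far. The state $(m,1,0)$ is called
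\emph{initial} and is abbreviated $m$. The control glues are
\begin{itemize}
\item $[q,a]$, of strength $2$, where $q$ is a state and
  $a\in\{0,1,\bar0,\bar1\}$;
\item $\up(\gamma,\rho)$, of strength $1$, where $\gamma$ is a letter or a glue
  $[q,a]$, and $\rho$ is a state or the blank symbol $\bot$;
\item $\down(\mu)$, of strength $1$, where $\mu$ is a mode or $\bot$.
\end{itemize}
By convention, $[\bot,a]$ means the letter $a$.

\paragraph{Tile types.}
For a state $q=(m,b,z)$ and a letter $a$ whose underlying bit is $c$, one step of
the subtraction is
\[
  r=c\oplus b,\qquad b'=b\wedge\neg c,\qquad z'=z\vee r,\qquad q'=(m,b',z').
\]
The first and last steps also decide which blocks to start next, by means of
\begin{gather*}
  g=\begin{cases}
     [\br,1] & \text{if } c=0 \text{ and } m\ne\pad,\\
     [\pad,0] & \text{if } c=1 \text{ and } m=\ax,\\
     b' & \text{otherwise,}
    \end{cases}
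  \qquad
  f=\begin{cases}
     1 & \text{if } m=\ax \text{ and } z'=0,\\
     \bar r & \text{otherwise,}
    \end{cases}
  \\[4pt]
  s=\begin{cases}
     m & \text{if } m=\ax, \text{ or if } m=\br \text{ and } z'=1,\\
     \bot & \text{otherwise.}
    \end{cases}
\end{gather*}
The tile set contains every instance of Table~\ref{tab:tiles}, together with its
reflection, obtained by exchanging north with east and south with west.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Type & Range & Inputs & Outputs\\ \hline
first diagonal & $q$ initial, $a\in\{0,1\}$ & W: $[q,a]$
  & E: $\underline r$; \ N: $\up(g,q')$\\
middle diagonal & $q$ not initial, $a\in\{0,1\}$ & W: $[q,a]$
  & E: $r$; \ N: $\up(b',q')$; \ S: $\down(\bot)$\\
last diagonal & $q$ not initial, $a\in\{\bar0,\bar1\}$ & W: $[q,a]$
  & E: $f$; \ N: $\overline{b'}$; \ S: $\down(s)$\\ \hline
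upper & $a\in\{0,1\}$ & W: $a$; \ S: $\up(\gamma,\rho)$
  & E: $[\rho,a]$; \ N: $\up(\gamma,\bot)$\\
top & $a\in\{\bar0,\bar1\}$ & W: $a$; \ S: $\up(\gamma,\rho)$
  & E: $[\rho,a]$; \ N: $\gamma$\\ \hline
lower & $a\in\{0,1\}$ & W: $a$; \ N: $\down(\mu)$
  & E: $a$; \ S: $\down(\mu)$\\
bottom & $a\in\{0,1\}$ & W: $\underline a$; \ N: $\down(\mu)$
  & E: $\underline a$ if $\mu=\bot$, else $[\mu,a]$
\end{tabular}
\caption{The tile types of a block entered from the west.}
\label{tab:tiles}
\end{table}

Sixteen more types, one for each site, build the square $[0,4)^2$ from the seed at
the origin. They are joined along the bottom row and up each column by new control
glues of strength $2$, one for each edge, directed away from the origin. The only
outputs leaving this square are $[\ax,0],\bar1$ on the east side of rows $0,1$,
and the same two glues on the north side of columns $0,1$.

The system $\calT_{\bC}$ is controlled. All outputs on south and west sides are
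$\down$ glues, and no output on a north or east side is, which gives condition
(1). Conditions (2) and (3) can be read off the column of inputs.

\paragraph{Blocks.}
We read the glues along a side in order of increasing coordinate. A side of length
$t$ \emph{offers} $(m,d)$ if it reads $[m,a_0],a_1,\dots,a_{t-1}$, where
$a_0,\dots,a_{t-1}$ is the $t$-letter word of $d$. Such an offer \emph{starts} a
block of mode $m$ and count $d$ in the adjacent square, as the next lemma shows.
Figure~\ref{fig:block} gives an example.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{r|c|c|c|c|l}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{[\br,1]} & \multicolumn{1}{c}{1}
 & \multicolumn{1}{c}{0} & \multicolumn{1}{c}{\bar0} & \\ \cline{2-5}
\bar1 & \text{top} & \text{top} & \text{top} & \textbf{last} & \bar1\\ \cline{2-5}
1 & \text{upper} & \text{upper} & \textbf{middle} & \text{lower} & 0\\ \cline{2-5}
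0 & \text{upper} & \textbf{middle} & \text{lower} & \text{lower} & 1\\ \cline{2-5}
{[\br,0]} & \textbf{first} & \text{bottom} & \text{bottom} & \text{bottom}
 & [\br,1]\\ \cline{2-5}
\end{array}
\]
\caption{A branch block with $t=4$ and count $12$. It offers count $11$ to the
east and count $\lambda(12)-1=3$ to the north.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:block}
Let $Q$ be a vacant $t\times t$ square, $t\ge2$, whose west neighbors offer
$(m,d)$, where $d=0$ if $m=\pad$ and $d\ge1$ otherwise. Then $Q$ can be filled so
that the following hold.
\begin{itemize}
\item[(1)] If $m=\br$, the east side offers $(\br,d-1)$ when $d>1$, and the north
  side offers $(\br,\lambda(d)-1)$ when $d$ is even.
\item[(2)] If $m=\ax$, the north side offers $(\br,\lambda(d)-1)$ when $d$ is even
  and $(\pad,0)$ when $d$ is odd. The east side offers $(\ax,d-1)$ when $d>1$.
  When $d=1$ it reads $[\ax,0],0,\dots,0,1$, with no bar.
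\item[(3)] If $m=\pad$, the north side reads $1,\dots,1,\bar1$.
\end{itemize}
No control outputs leave $Q$ except those listed. Among the control outputs of the
block and of the offer that starts it, exactly one points at each site of $Q$. The
reflected statement holds for an offer from the south.
\end{lemma}

\begin{proof}
Let $a_0,\dots,a_{t-1}$ be the word of $d$. Starting from $q_0=m$, let the step on
$q_i$ and $a_i$ produce the bit $r_i$ and the state
$q_{i+1}=(m,b_{i+1},z_{i+1})$. This is ordinary binary subtraction of $1$, in
which $b_{i+1}=1$ exactly when the bits $a_0,\dots,a_i$ are all zero.
Consequently:
\begin{itemize}
\item $r_0,\dots,r_{t-1}$ are the bits of $(d-1)\bmod 2^t$, and $z_t=0$ exactly
  when $d=1$;
\item $b_1,\dots,b_t$ are the bits of $\lambda(d)-1$ if $d\ge1$, and are all ones
  if $d=0$.
\end{itemize}
No $q_i$ with $i\ge1$ is initial, because $b'=1$ forces $r=1$ and so $z'=1$.

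Number the rows and columns of $Q$ from $0$, and fill the columns from west to
east. We maintain that column $i$ is faced from the west by
\[
  \underline{r_0},\,r_1,\,\dots,\,r_{i-1},\ [q_i,a_i],\ a_{i+1},\,\dots,\,a_{t-1}.
\]
For $i=0$ this is the given offer. A diagonal tile attaches in row $i$ by its glue
of strength $2$. If $i<t-1$, upper tiles and one top tile then attach above it.
The first of these turns $a_{i+1}$ into $[q_{i+1},a_{i+1}]$, the others copy their
letters, and the top tile exposes the glue that the diagonal tile sent up. If
$i>0$, lower tiles and one bottom tile attach below the diagonal tile. When
$i<t-1$ they carry $\down(\bot)$ and copy their letters, so column $i+1$ is faced
as required. In the last column they carry $\down(s)$.

The north side therefore reads $g,b_2,\dots,b_{t-1},\overline{b_t}$, where $g$
comes from the first step. The east side reads $[s,r_0],r_1,\dots,r_{t-2},f$,
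where $s$ and $f$ come from the last step, except that its first glue is
$\underline{r_0}$ if $s=\bot$. The definitions of $g$, $f$, and $s$ now give
(1)--(3). No outputs lie on the south or west side of $Q$. Finally, each diagonal
site receives its one control glue from the west, each site above the diagonal
from the south, and each site below it from the north.
\end{proof}

\begin{theorem}\label{thm:assembles}
The TAS $\calT_{\bC}$ is directed, and $\bC$ strictly self-assembles in it.
\end{theorem}

\begin{proof}
We give an assembly sequence that fills $[0,4)^2$ and then the finite sets
$C_2,C_2^*,C_3,C_3^*,\dots$ in turn. By symmetry it suffices to treat $C_n$. Write
$t=t_n$ and $k=k_n$. We maintain that, when the turn of $C_n$ comes,
\begin{equation}\label{eq:inv}
  \text{the west neighbors of } Q_t(2^k,0) \text{ offer } (\ax,\,2^t-2^k).
\end{equation}
For $n=2$ the initial square makes this offer.

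By Lemma~\ref{lem:block}(2), the cells $Q_t(u,0)$ with $2^k\le u<2^{k+1}$ can be
filled from west to east by axis blocks of count $2^t-u$. These counts are
positive because $k<t$, and $\lambda(2^t-u)=\lambda(u)$. So the block at $u$
starts a block in $Q_t(u,1)$. For odd $u$ this is a pad block, which starts
nothing, and these blocks fill the cells indexed by $P_k$. For even $u$ it is a
branch block of count $\lambda(u)-1=d((u,1))$.

Lemma~\ref{lem:block}(1) is exactly rule \eqref{eq:rule}. That is, a branch block
of count $d(p)$ in $Q_t(p)$, entered from the cell of the parent of $p$, starts a
branch block of count $d(p')$ in $Q_t(p')$ for each child $p'$ of $p$, and starts
nothing else. By Observation~\ref{obs:branches}, these blocks fill the remaining
cells indexed by $A_k$, and each is started once. This completes $C_n$.

Next we check \eqref{eq:inv} for $n+1$, using \eqref{eq:next}. If $k+1<t$, the
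last axis block offers $(\ax,2^t-2^{k+1})$, as required. If $k+1=t$, that block
has count $1$, so its east side reads $[\ax,0],0,\dots,0,1$ with no bar. Directly
above it is a pad block entered from the south, whose east side reads
$1,\dots,1,\bar1$. Together the two sides form one offer of length $2t$, with mode
$\ax$ and count
\[
  2^{t-1}+2^t(2^t-1)=2^{2t}-2^{t-1}.
\]
This is again the required offer.

We have produced an assembly with domain $\bC$. Every control output leaving a
block or the initial square points at the southwest corner of the block that it
starts, and every block is started exactly once. With Lemma~\ref{lem:block}, this
shows that one control output points at each site of $\bC$ other than the origin,
and that none points anywhere else. By Lemma~\ref{lem:control}, the assembly is
the unique terminal assembly.
\end{proof}

The second main theorem follows.

\begin{theorem}[Lutz and Shutters \cite{LS12}]
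There is a set $X\subseteq\Z^2$ such that
\begin{itemize}
\item[(1)] $\bS\subseteq X$,
\item[(2)] $\Dim(X\sd\bS)=\Dim(\bS)$, and
\item[(3)] $X$ strictly self-assembles.
\end{itemize}
\end{theorem}

\begin{proof}
Take $X=\bC$. Observation~\ref{obs:contains} gives (1), and
Theorem~\ref{thm:assembles} gives (3). Since $\bC\sd\bS\subseteq\bC$,
Theorem~\ref{thm:lower} and Lemma~\ref{lem:dim} give
$\Dim(\bS)\le\Dim(\bC\sd\bS)\le\Dim(\bC)\le\Dim(\bS)$.
\end{proof}

\section{Open Questions}

We have aimed at a short proof and not at a small tile set.
Table~\ref{tab:tiles} has more instances than the ninety-five types of
\cite{LS12}, although many are never used. Nor do our tiles mark the points of
$\bS$ inside $\bC$, a feature of the laced triangle that is separate from the
theorems above. How few tile types suffice for a superset of $\bS$ of dimension
$\log3$?

Coarsening uses the self-similarity of $\bS$ and the fact that a finite automaton
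computes the data of a child from the data of its parent. Which other connected
self-similar fractals have a spanning tree of this kind, and can they all be
approximated in the same way?

\begin{thebibliography}{10}

\bibitem{A02}
L.~Adleman, Q.~Cheng, A.~Goel, M.-D. Huang, D.~Kempe, P.~Moisset de Espan\'es, and
P.~W.~K. Rothemund.
Combinatorial optimization problems in self-assembly.
In \emph{Proc. STOC}, 2002.

\bibitem{BHP25}
F.~Becker, D.~Hader, and M.~J. Patitz.
Strict self-assembly of discrete self-similar fractals in the abstract
Tile-Assembly Model.
In \emph{Proc. SODA}, 2025. arXiv:2406.19595.

\bibitem{ZD05}
D.~Doty, X.~Gu, J.~H. Lutz, E.~Mayordomo, and P.~Moser.
Zeta-dimension.
In \emph{Proc. MFCS}, 2005.

\bibitem{KS13}
S.~M. Kautz and B.~Shutters.
Self-assembling rulers for approximating generalized Sierpinski carpets.
\emph{Algorithmica} 67, 2013.

\bibitem{LLS09}
J.~I. Lathrop, J.~H. Lutz, and S.~M. Summers.
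Strict self-assembly of discrete Sierpinski triangles.
\emph{Theoretical Computer Science} 410, 2009. arXiv:0903.1818.

\bibitem{LS12}
J.~H. Lutz and B.~Shutters.
Approximate self-assembly of the Sierpinski triangle.
\emph{Theory of Computing Systems} 51, 2012. arXiv:1001.2888.

\bibitem{PS10}
M.~J. Patitz and S.~M. Summers.
Self-assembly of discrete self-similar fractals.
\emph{Natural Computing} 9, 2010. arXiv:0803.1672.

\bibitem{RW00}
P.~W.~K. Rothemund and E.~Winfree.
The program-size complexity of self-assembled squares.
In \emph{Proc. STOC}, 2000.

\bibitem{SW07}
D.~Soloveichik and E.~Winfree.
Complexity of self-assembled shapes.
\emph{SIAM Journal on Computing} 36, 2007. arXiv:cs/0412096.

\bibitem{W98}
E.~Winfree.
\emph{Algorithmic Self-Assembly of DNA}.
PhD thesis, California Institute of Technology, 1998.

\end{thebibliography}

\end{document}
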